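\documentclass[12pt,leqno]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\numberwithin{equation}{section}

\def\F{\mathbb{F}_q}
\def\Fp{\mathbb{F}_p}
\def\C{\mathbb{C}}
\def\O{\mathcal{O}}
\def\A{\mathcal{A}}
\def\m{\mathfrak{m}}
\def\e{\varepsilon}
\def\SL{\mathrm{SL}_2}
\def\pr{\mathrm{Pr}}

\title{KATZ'S CHARACTER SUMS AND THE CLASSIFICATION OF MUB-BALANCED STATES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A quantum state in dimension $q$ is MUB-balanced if its outcome probabilities
are the same, up to order, in all $q+1$ standard mutually unbiased bases.
Katz's character sums give such a state when $q \equiv 3 \pmod 4$, and Appleby,
Bengtsson, and Dang conjectured that there are essentially no others in odd
dimension. We prove this in every sufficiently large prime dimension $p$ for
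states having a center in phase space, as all known examples do. There are no
such states when $p \equiv 1 \pmod 4$, and exactly $p^3(p-1)/2$ when
$p \equiv 3 \pmod 4$. We also show that the conjecture is false in dimension
$11$, and in every dimension $p^{2r}$ with $p \equiv 3 \pmod 4$. The latter
examples answer the question of Amburg, Sharma, Sussman, and Wootters whether
any dimension $q \equiv 1 \pmod 4$ has a balanced state.
\end{abstract}

\section{Introduction}

Fix an odd prime $p$ and a power $q$ of $p$. We write $\psi$ for the canonical
additive character of $\F$, $\phi$ for the quadratic character, $\delta$ for the
Kronecker delta, and $G(A)=\sum_{y \ne 0} A(y)\psi(y)$ for the Gauss sum of a
multiplicative character $A$. A \emph{state} is a function $u:\F \to \C$ of norm
$1$, taken up to a scalar factor.

For $v=(\alpha,\beta)$ and $w=(\alpha',\beta')$ in the phase space $\F^2$, set
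$[v,w]=\alpha\beta'-\alpha'\beta$ and
\[
(D(v)u)(j):=\psi(\beta j+\alpha\beta/2)\,u(j+\alpha),
\]
so that
\begin{equation}\label{eq:1.1}
D(v)D(w)=\psi([v,w]/2)\,D(v+w).
\end{equation}
For $v \ne 0$, the operators
\[
E_v(j):=\frac1q\sum_{t \in \F}\psi(-jt)D(tv), \quad j \in \F,
\]
are the projections onto the vectors of an orthonormal basis. This basis depends
only on the line through $v$, since $E_{tv}(tj)=E_v(j)$. The resulting $q+1$
bases are the standard mutually unbiased bases (MUBs). For a state $u$, put
\begin{equation}\label{eq:1.2}
\pr_v(j):=\langle u,E_v(j)u\rangle, \qquad C(v):=\langle u,D(v)u\rangle .
\end{equation}
Following \cite{ASSW}, we call $u$ \emph{balanced} if the list
$(\pr_v(j))_{j \in \F}$ is independent of $v$, up to permutations. This is the
finite analogue of the rotational symmetry of a harmonic oscillator eigenstate.

The outcome $(v,j)$ corresponds to the line $\{z: [v,z]=j\}$. We call $z$ a
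\emph{center} of $u$ if the $q+1$ lines through $z$ are equally probable, i.e.,
if $\pr_v([v,z])$ is independent of $v$. Replacing $u$ by $D(z)u$ translates a
center by $z$. For prime $q>3$, a state has center $0$ exactly when it is an odd
function (Theorem 3.2).

When $q=p$, let $R$ denote the Weil representation of $\SL(\Fp)$ \cite{Ger}. It
satisfies $R(M)D(v)R(M)^{-1}=D(Mv)$. Two states are \emph{equivalent} if they
are related by the group generated by the $D(z)$, the $R(M)$, and complex
conjugation.

For $a \in \F^*$, Katz \cite{Katz} studied the sums
\begin{equation}\label{eq:1.3}
\begin{split}
P(j,k):={}&\delta(j,k)+\phi(-1)\delta(j,-k)\\
&+\frac{1}{G(\phi)}\sum_{x \in \F^*}\phi(a/x-x)\psi\big(x(j+k)^2+(a/x)(j-k)^2\big),
\end{split}
\end{equation}
and found explicit character sums $V(j)$ with
\begin{equation}\label{eq:1.4}
P(j,k)=V(j)V(k), \quad j,k \in \F.
\end{equation}
His proof is for $p>3$. Character sum proofs covering every odd $q$ are due to
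Evans \cite{Evans} and to Evans and Greene \cite{EG}. In what follows $a$ is a
nonsquare, and \emph{Katz's state} is the normalization of the vector $V$.

Balanced states were found for $q$ a power of $2$ by Wootters and Sussman
\cite{WS}, and for $q \equiv 3 \pmod 4$ by Appleby and by Amburg, Sharma,
Sussman, and Wootters \cite{ASSW}. The latter states are the ones that prompted
\eqref{eq:1.4}. In \cite[Section 1]{ASSW} it is left open whether a balanced
state exists for any $q \equiv 1 \pmod 4$. Appleby, Bengtsson, and Dang
\cite{ABD} showed that the balanced states arising from MUB-cycling operators
form a single orbit. They conjectured that for odd $q$ this orbit contains all
balanced states, and they expected it to have $q^3(q-1)/2$ elements. Numerical
support for $q=5,7$ appears in \cite{ABBD}.

Our main result confirms the conjecture for centered states in large prime
dimensions. Nothing is assumed about the permutations, or about the field
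generated by the coordinates of the state.

\begin{thm}
Let $q=p$ be a sufficiently large prime. If $p \equiv 1 \pmod 4$, then no
balanced state has a center. If $p \equiv 3 \pmod 4$, then there are exactly
$p^3(p-1)/2$ balanced states with a center, and all of them are equivalent to
Katz's state.
\end{thm}

The second result shows that neither ``prime'' nor ``sufficiently large'' can be
dropped. It disproves the conjecture as originally stated, and it answers the
question in \cite{ASSW}.

\begin{thm}
\textup{(a)} If $p \equiv 3 \pmod 4$, then for every power $q$ of $p$, Katz's
state is balanced with center $0$. In particular, balanced states exist for
$q=9,49,81,121,\dots$.

\textup{(b)} For $q=11$ there is a balanced state with center $0$ that is not
equivalent to Katz's state.
\end{thm}

The lower bound on $p$ in Theorem 1.1 is effective but enormous. We do not know
whether every balanced state has a center.

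Theorem 1.2(a) is deduced from \eqref{eq:1.4} in Section 2. To prove Theorem 1.1,
we reduce the state modulo a prime above $p$ (Section 3). This forces the unknown
permutations to be dilations, governed by a single function $\sigma$ on $\Fp^2$
(Theorem 4.1). A Mellin transform then shows that for every $l$ prime to $p-1$,
exactly one of $\sigma^l$ and $\sigma^{-l}$ is a binary form of the least
possible degree (Theorem 4.2). From this dichotomy we deduce in Section 5 that a
power of $\sigma$ is a power of a rational function of small degree, and in
Section 6 that $\sigma^2$ is a quartic form. The proofs are completed in
Section 7.

Several ingredients are borrowed. The reduction of the Weil representation to
binary forms is classical; see \cite{Adler}, \cite{Gross}. Lemma 5.1 is
R\'edei's argument for lacunary polynomials \cite{Redei}, and Lemma 5.3 uses the
$W$-trick of \cite{GT}. The use of a symmetry group that is transitive on the
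bases, as in Theorem 1.2(b), goes back to \cite{WS}.

\section{Measurement probabilities of the sums $V(j)$}

For $y \in \F$ and $v=(\alpha,\beta)$, define
\[
K(y):=\sum_{x \in \F}\phi(ax^2-1)\psi(xy), \qquad Q_a(v):=a\alpha^2-\beta^2/16.
\]
Since $a$ is a nonsquare, $K(0)=1$, and $Q_a$ vanishes only at $v=0$.

\begin{thm}
The vector $V$ is real, and
\begin{equation}\label{eq:2.1}
\langle V,D(v)V\rangle=q\,\delta(v,0)+K(Q_a(v)).
\end{equation}
\end{thm}

\begin{proof}
We have
$\sum_m \psi(4xm^2+\beta m)=\phi(x)G(\phi)\psi(-\beta^2/(16x))$ for $x \ne 0$.
Thus by \eqref{eq:1.3},
\[
\sum_{m \in \F}\psi(\beta m)P(m-\alpha/2,\,m+\alpha/2)
=q\,\delta(v,0)+\phi(-1)+\sum_{x \ne 0}\phi(a-x^2)\psi(Q_a(v)/x).
\]
Replacing $x$ by $1/x$ turns this into the right side of \eqref{eq:2.1}.
Replacing $x$ by $-x$ in \eqref{eq:1.3} shows that $P(j,k)$ is real, and the case
$v=0$ above gives $\sum_j P(j,j)=q+1>0$. By \eqref{eq:1.4}, $V$ is therefore
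real, and the left side above equals $\langle V,D(v)V\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem 1.2(a)]
By Theorem 2.1, Katz's state has $\pr_v(j)=A_y(j)$, where $y=Q_a(v) \ne 0$ and
\[
A_y(j):=\frac{1}{q(q+1)}\Big(q+\sum_{t \in \F}K(yt^2)\psi(-jt)\Big).
\]
Clearly $A_{yt^2}(tj)=A_y(j)$ for $t \ne 0$. So up to a permutation fixing $j=0$,
the list $A_y$ depends only on $\phi(y)$.

Write $a=b^p$ and $\lambda=b^{(p-1)/2}$, so that $a=b\lambda^2$. The
substitutions $x \mapsto x^p$ and then $x \mapsto \lambda x$ give
\[
K(y^p)=\sum_{x \in \F}\phi(bx^2-1)\psi(xy)=K(\lambda y).
\]
Replacing $t$ by $t^p$ in the definition of $A_{y^p}$, we obtain
\[
A_{y^p}(j^p)=A_{\lambda y}(j).
\]
Since $b$ is a nonsquare and $(p-1)/2$ is odd,
$\phi(\lambda y)=-\phi(y^p)$. Hence the lists for the two square classes also
agree, up to a permutation fixing $0$.
\end{proof}

\section{Reduction of the Weil representation modulo $p$}

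For the rest of the paper, $q=p>3$, and
\[
N:=(p-1)/2, \qquad n:=N-1.
\]
Fix a valuation ring $\O$ of $\C$ whose maximal ideal $\m$ contains $p$, and let
$\Bbbk=\O/\m$. Let $\omega$ be the character of $\Fp^*$ with
$\omega(j) \equiv j \pmod{\m}$, and let $\pi=\psi(1)-1$. We set $\omega(0)=0$,
while $\omega^0$ denotes the constant function $1$. By Stickelberger's congruence
\cite[Chapter 11]{BEW},
\begin{equation}\label{eq:3.1}
p/\pi^{p-1} \ \text{ and } \ G(\omega^{-i})/\pi^i \quad (0 \le i \le p-2)
\quad \text{are units of } \O.
\end{equation}

A \emph{form} is a homogeneous polynomial in $z=(x,y)$ over $\Bbbk$. A
\emph{point} is one of the $p+1$ points of $\mathbb{P}^1(\Fp)$, and $\sum_w$
denotes a sum over representatives of these points. Two forms of degree $m$ that
agree at more than $m$ points are equal. Since a polynomial of degree less than
$2p-2$ sums to zero over $\Fp^2$,
\begin{equation}\label{eq:3.2}
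\sum_w \Phi(w)=0 \quad \text{for every form $\Phi$ of degree } p-1.
\end{equation}
A dimension count gives a converse. Let $0 \le m \le p-1$, and let $F$ be a
function on $\Fp^2 \setminus \{0\}$ with $F(tv)=t^mF(v)$. If
$\sum_w F(w)B(w)=0$ for all forms $B$ of degree $p-1-m$, then $F$ is given by a
form of degree $m$.

Put $b_i=\pi^{\lfloor i/2\rfloor}\omega^i$ for $0 \le i \le p-1$. For
$\e \in \{0,1\}$, let $\Lambda_\e$ be the $\O$-span of the $b_i$ with
$i \equiv \e \pmod 2$. These are lattices in the even and odd functions,
respectively. Define
\[
X_v:=\pi\sum_{j \in \Fp}\omega(j)^2E_v(j), \qquad
(Y_vf)(z):=[v,z]\,\partial_vf(z),
\]
where $f$ is a form and $\partial_v$ is differentiation in the direction $v$.

\begin{lem}
The lattice $\Lambda_\e$ is stable under all $R(M)$ and $X_v$. As a module for
$\SL(\Fp)$, its reduction is the space of forms of degree $N-\e$. On this space
$X_v$ acts as $\gamma Y_v$, for a constant $\gamma \ne 0$.
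\end{lem}

\begin{proof}
Let $v_1=(0,1)$. Then $X=X_{v_1}$ is multiplication by $\pi\omega^2$. It sends
$b_i$ to $b_{i+2}$, and sends the last basis vector into $\pi^N\Lambda_\e$. So
its reduction is a single nilpotent Jordan block.

The image of $R$ is generated by two operators: multiplication by $\psi(j^2)$,
and $\pm G(\phi)^{-1}$ times the Fourier transform. We have
\[
\psi(y)=1+\frac{1}{p-1}\Big(\sum_{i=1}^{p-2}G(\omega^{-i})\omega(y)^i
-p\,\omega(y)^{p-1}\Big), \quad y \in \Fp.
\]
By \eqref{eq:3.1}, the first operator is thus a polynomial $1+c_1X+\cdots$ over
$\O$, with $c_1$ a unit. For $0<i<p-1$, the Fourier transform of $\omega^i$ is
$G(\omega^i)\omega^{p-1-i}$. By \eqref{eq:3.1}, the second operator therefore
sends $b_i$ to a unit times $b_{p-1-i}$. The same is true modulo $\m\Lambda_0$
for $i=0$ and $i=p-1$, because the transform of $1$ is $p(1-\omega^{p-1})$ and
the transform of $1-\omega^{p-1}$ is $1$. As $X_{Mv}=R(M)X_vR(M)^{-1}$, this
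proves the stability.

A nonzero submodule of the reduction is stable under $X$, so it contains the last
basis vector. It then contains the first one, and hence all of them. The
irreducible modules of $\SL(\Fp)$ over $\Bbbk$ are the spaces of forms of degree
less than $p$, so the reduction is as claimed.

Finally, $X$ commutes with the regular unipotent element $\exp(Y_{v_1})$, so
$X=\sum_{i=1}^{N-\e}\gamma_iY_{v_1}^i$. Conjugation by a matrix sending $v_1$ to
$tv_1$ multiplies $X$ by $t^2$ and $Y_{v_1}^i$ by $t^{2i}$. Thus only
$\gamma_1$ is nonzero.
\end{proof}

Let $u \ne 0$ be an even or odd function, and let $m=N-\e$ accordingly. Choose
$\kappa \in \C$ such that the operator $f \mapsto \kappa\langle u,f\rangle u$
preserves $\Lambda_\e$ and has nonzero reduction. The reduction has rank one, say
$f \mapsto \lambda(f)g$, where $g$ is a form of degree $m$. Then
\begin{equation}\label{eq:3.3}
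\kappa\langle u,X_v^lu\rangle \equiv \gamma^lF_l(v) \pmod{\m},
\qquad F_l(v):=\lambda(Y_v^lg),
\end{equation}
and $F_l$ is a form of degree $2l$. Define a nonzero form $h$ of degree $m$ by
$h(v)=\lambda([v,\cdot\,]^m)$. Since $Y_v^lg=[v,z]^l\partial_v^lg$, we find that
\begin{equation}\label{eq:3.4}
F_m=m!\,gh, \qquad F_{m-1}=\frac{(m-1)!}{m}\,(g_yh_x-g_xh_y).
\end{equation}
In particular $F_m \ne 0$, and $F_{m-1} \ne 0$ unless $g$ and $h$ are
proportional.

\begin{thm}
A state has center $0$ if and only if it is odd. No state has two centers.
\end{thm}

\begin{proof}
The operator $E_v(0)$ projects onto an even function. So $\pr_v(0)$ depends only
on the even part $u_0$ of the state, and it vanishes if $u_0=0$. Suppose that
$u_0 \ne 0$. Since $E_v(0)=1-\pi^{-N}X_v^N$, \eqref{eq:3.3} applied to $u_0$
gives
\[
\kappa\pi^N\pr_v(0) \equiv -\gamma^NF_N(v) \pmod{\m}.
\]
If $0$ were a center, the nonzero form $F_N$ of degree $p-1$ would take the same
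value at all $p+1$ points. By \eqref{eq:3.2} this value would be $0$, which is
impossible.

If $0$ and $z \ne 0$ are both centers of $u$, then $u$ and $D(-z)u$ are both odd.
This yields $D(2z)u=u$, so $\pr_z(0)=1$, whereas $\pr_z(0)=0$ for odd $u$.
\end{proof}

\section{Mellin transform of the probabilities}

In Sections 4--6, $u$ is an odd balanced state. We use \eqref{eq:3.3} and
\eqref{eq:3.4} with $m=n$, and we define
\[
L:=\{0 \le l \le n: F_l \ne 0\}, \qquad
\mu_l(v):=\sum_{j \in \Fp}\omega(j)^{2l}\pr_v(j).
\]
Note that $n \in L$. Note also that $\pr_v(0)=0$ and $\pr_v(-j)=\pr_v(j)$.

\begin{thm}
There is a function $\sigma$ from $\Fp^2\setminus\{0\}$ to the nonzero squares of
$\Fp$, with $\sigma(tv)=t^2\sigma(v)$, such that
\begin{equation}\label{eq:4.1}
\pr_v(j)=\pr_{v'}(j') \iff j^2/\sigma(v)=j'^2/\sigma(v').
\end{equation}
Each $F_l$ agrees on $\Fp^2\setminus\{0\}$ with a constant multiple of
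$\sigma^l$.
\end{thm}

\begin{proof}
For $j \ne 0$, Mellin inversion gives
$(p-1)\pr_v(j)=\sum_{l=0}^n\mu_l(v)\omega(j)^{-2l}$. Since
$\pi^l\mu_l(v)=\langle u,X_v^lu\rangle$, it follows from \eqref{eq:3.3} that
\begin{equation}\label{eq:4.2}
\kappa\pi^n\pr_v(j) \equiv -\gamma^nF_n(v)j^2 \pmod{\m}.
\end{equation}
This also holds for $j=0$. Choose a point $v_0$ with $F_n(v_0) \ne 0$. As $u$ is
balanced, the list $(F_n(v)j^2)_j$ is a permutation of $(F_n(v_0)j^2)_j$. Hence
$\sigma(v):=F_n(v_0)/F_n(v)$ is a nonzero square in $\Fp$. Moreover, the $N+1$
numbers $\pr_{v_0}(\pm j)$ are distinguished by their residues in
\eqref{eq:4.2}. Each $\pr_v(j)$ is one of these numbers, so \eqref{eq:4.1}
follows. Consequently,
\begin{equation}\label{eq:4.3}
\mu_l(v)=\omega(\sigma(v))^l\mu_l(v_0),
\end{equation}
which gives the last assertion.
\end{proof}

By \eqref{eq:4.1}, $u$ determines $\sigma$ up to a constant factor. Let $\Gamma$
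be the set of integers $l \in [0,N]$ for which $\sigma^l$ is given by a form of
degree $2l$, and denote that form by $f_l$. It has coefficients in $\Fp$ and
vanishes at no point. Theorem 4.1 shows that $L \subseteq \Gamma$. If
$l,l' \in \Gamma$ and $l+l' \le N$, then $l+l' \in \Gamma$. Since $\sigma^N=1$,
\eqref{eq:3.2} gives
\begin{equation}\label{eq:4.4}
N \notin \Gamma.
\end{equation}
From now on, a \emph{unit} is an integer prime to $N$. Define the forms
\[
S_l(v):=\sum_w\sigma(w)^{-l}[v,w]^{2l}.
\]

\begin{thm}
Let $0<l<N$, and suppose that $l$ is a unit or that $l \in L$. Then exactly one
of $l$, $N-l$ lies in $\Gamma$. If $l \in \Gamma$, then $S_l$ is a nonzero
multiple of $f_l$.
\end{thm}

\begin{proof}
The sum of all the operators $D(w)$ sends $u(j)$ to $p\,u(-j)$. Since $u$ is odd,
\eqref{eq:1.1} therefore gives
\[
-p\,C(v)=\sum_{w \in \Fp^2}\psi([v,w]/2)\,C(w).
\]
Also, $\sum_{t \ne 0}\omega(t)^{-2l}C(tv)=G(\omega^{-2l})\mu_l(v)$. Taking Mellin
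transforms, we obtain
\begin{equation}\label{eq:4.5}
-p\,\mu_l(v)=G(\omega^{2l})\sum_w\omega([v,w]/2)^{2l}\mu_{N-l}(w).
\end{equation}
If $l \in L$, then $\mu_l(v_0) \ne 0$. By \eqref{eq:4.3} and \eqref{eq:4.5}, the
sum
\[
\kappa_l:=\sum_w\omega\Big(\frac{[v,w]^2}{\sigma(v)\sigma(w)}\Big)^l
\]
is then independent of $v$. This applies to $l=n$. The terms of $\kappa_n$ are
zero or $N$th roots of unity, and $n$ is a unit, so by Galois conjugation
$\kappa_l$ is independent of $v$ for every unit $l$ as well.

The terms of $\kappa_l$ make up a matrix indexed by $v$ and $w$. Each row has
squared norm $p$, and distinct rows are orthogonal because $\omega^{2l}$ is
nontrivial. The constant vector is an eigenvector with eigenvalue $\kappa_l$.
Hence
\[
\kappa_l\kappa_{N-l}=|\kappa_l|^2=p.
\]
Since $p$ is unramified in the field of $N$th roots of unity, exactly one of the
two factors is nonzero modulo $\m$. If $\kappa_l$ is that factor, then
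$S_l \equiv \kappa_l\sigma^l$ shows that $l \in \Gamma$ and that $S_l$ is a
nonzero multiple of $f_l$. Otherwise the same holds for $N-l$. By \eqref{eq:4.4},
$l$ and $N-l$ cannot both lie in $\Gamma$.
\end{proof}

\section{A rational function attached to $\sigma$}

In this section and the next, $p$ is sufficiently large, $\theta=1/100$, and
implied constants are absolute. We need two standard facts. First, the number
$\nu$ of prime factors of $N$ is $o(\log N)$. By inclusion-exclusion, if an
arithmetic progression contains a unit, then so do any $4^\nu+1$ consecutive
terms of it, and hence any $N^\theta$ consecutive terms. Second, Weil's bound
\cite[Theorem 5.41]{LN} implies that a form over $\Fp$ of even degree
$O(N^\theta)$ whose values on $\Fp^2$ are all squares is the square of a form
over $\Fp$.

\begin{lem}
Let $1 \le b<p$, and let $\Phi$ be a form of degree $p-1+b$ that agrees on
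$\Fp^2$ with a form of degree $b$. Then
\begin{equation}\label{eq:5.1}
\Phi=x^pA_1+y^pA_2
\end{equation}
for forms $A_1$, $A_2$ of degree $b-1$. If $\Phi$ is defined over $\Fp$, vanishes
at no point, and is divisible by $H^m$, then $(m-1)\deg H \le 2b$.
\end{lem}

\begin{proof}
Let $B$ be the form of degree $b$. By Euler's identity,
$\Phi-(x^pB_x+y^pB_y)/b$ vanishes at every point, so it is divisible by
$x^py-xy^p$. This proves \eqref{eq:5.1}. For the second assertion, take $A_1$,
$A_2$ over $\Fp$ and set $y=1$. Then $H^{m-1}$ divides
\[
A_1\Phi'-A_1'\Phi=A_1A_2'-A_1'A_2,
\]
which has degree at most $2b$. If this polynomial were zero, $A_1$ and $A_2$
would be linearly dependent over $\Fp$, and $\Phi$ would vanish at a point.
\end{proof}

The next lemma uses the fact that $u$ is a pure state.

\begin{lem}
Every interval of length $2\sqrt N$ inside $[0.34N,\,0.5N]$ meets $L$.
\end{lem}

\begin{proof}
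Consider the algebra of all operators on the $N$-dimensional space of forms of
degree $n$. Let $\A_l$ be the span of the $Y_v^l$ for $v \in \Bbbk^2$. Since
$2n<p$, the Clebsch--Gordan decomposition holds as in characteristic $0$. Thus
the algebra equals $\A_0 \oplus \dots \oplus \A_n$, the summands are orthogonal
for the trace form, and $\dim\A_l=2l+1$. The space
$U_l=\A_0+\dots+\A_l$ is spanned by the products of at most $l$ operators $Y_v$.
The associated graded algebra is identified with the forms of even degree at most
$2n$ by $Y_v^l \mapsto [v,z]^{2l}$.

Write the operator $f \mapsto \lambda(f)g$ as $\sum T_l$ with $T_l \in \A_l$.
Then $T_l \ne 0$ exactly when $l \in L$. Since $\dim U_i=(i+1)^2$, there is a
nonzero $Z$ with $Zg=0$ whose filtration degree $i$ is at most $\sqrt N$. We have
$\sum_{l'}ZT_{l'}=0$. Let $l \in L$ with $l+i \le n$. The component of $ZT_{l'}$
in $\A_{l+i}$ is zero for $l'<l$ and nonzero for $l'=l$. By orthogonality, it is
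zero for $l'>l+2i$. Hence $L$ meets $(l,\,l+2\sqrt N\,]$. It remains to prove that
$e:=\min L$ is at most $(N+1)/3$.

Suppose not. The functional $Z \mapsto \lambda(Zg)$ vanishes on $U_{e-1}$, so it
induces a functional on the forms of degree $2e$, sending $[v,z]^{2e}$ to
$F_e(v)$. By Theorem 4.2, this is a nonzero multiple of
$B \mapsto \sum_w\sigma(w)^{-e}B(w)$. Let $r_i$ be the rank of the resulting
pairing between forms of degree $2i$ and forms of degree $2e-2i$. Then
$r_i \le \dim(U_ig/U_{i-1}g)$, so
\begin{equation}\label{eq:5.2}
r_0+r_1+\dots+r_e \le N.
\end{equation}
The $r_i$ are ranks of catalecticant matrices of $f_e$. By Sylvester's theorem
\cite[Section 1.3]{IK}, there is an $r$ with
$r_i=\min(2i+1,\,2e-2i+1,\,r)$. Moreover, $f_e=\ell_1^{2e}$ if $r=1$, and
$f_e=\ell_1^{2e-1}\ell_2$ or $f_e=\ell_1^{2e}+\ell_2^{2e}$ if $r=2$, where
$\ell_1$, $\ell_2$ are independent linear forms. If $r \ge 3$, then
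\eqref{eq:5.2} gives $3e-1 \le N$, contrary to our assumption. A root of
multiplicity at least $2e-1$ would be defined over $\Fp$. Hence $r=2$ and
$f_e=\ell_1^{2e}+\ell_2^{2e}$, and \eqref{eq:5.2} gives $e \le N/2$.

Since $r_1=2$, there is a quadratic form $\Delta \ne 0$ with
$\sum_w\sigma(w)^{-e}\Delta(w)B(w)=0$ for all $B$ of degree $2e-2$. By the
converse of \eqref{eq:3.2}, $\sigma^{-e}\Delta$ is given by a form $H$ of degree
$p+1-2e$. By \eqref{eq:5.1}, $f_eH$ is a nonzero combination of the monomials
$\ell_1^i\ell_2^{p+1-i}$ with $i \in \{0,1,p,p+1\}$. It is divisible by
$\ell_1^{2e}+\ell_2^{2e}$, so two of these four exponents are congruent modulo
$2e$. Thus $e$ divides $N$ or $N+1$. The first is excluded by \eqref{eq:4.4}, and
the second by $(N+1)/3<e \le N/2$.
\end{proof}

\begin{lem}
There is a progression $l_i=l_0+id$ with $0<|d| \le N^\theta$ and
$|l_0-N/2| \le N^\theta$ such that $l_0,\dots,l_{11} \in \Gamma$, and such that
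for every $m \ge 1$, at most $m/100$ of $l_1,\dots,l_m$ are nonunits.
\end{lem}

\begin{proof}
By van der Waerden's theorem, there is a constant $c_0$ such that every
$2$-coloring of $\{1,\dots,c_0\}$ has a monochromatic progression of length
$12$. Let $\eta=1/(200c_0)$ and $t=\lfloor(\theta/2)\log N\rfloor$. Let $W$ be
the product of the primes up to $t$ that divide $N$, so that
$W \le 4^t \le N^{0.7\theta}$. Choose $k_0 \equiv 1 \pmod W$ within $W$ of $N/2$,
and put $k_i=k_0+iW$.

A prime factor of $N$ divides at most one of any $t$ consecutive terms $k_i$. So
fewer than $\eta t$ of these terms are nonunits. Therefore
\[
\#\{1 \le i \le m: k_i \text{ is a nonunit}\}-\eta m
\]
attains its maximum over $m \ge 0$ at some $m<t$. After shifting the index by
this $m$, at most $\eta m$ of $k_1,\dots,k_m$ are nonunits, for every $m \ge 1$.

In particular, $k_1,\dots,k_{c_0}$ are units. Among them is a progression of
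length $12$ lying entirely inside or entirely outside $\Gamma$. In the second
case, replace each term $k$ by $N-k$ and apply Theorem 4.2. In either case we
obtain a progression $l_i$ for which at most $\eta(c_0+mc_0) \le m/100$ of
$l_1,\dots,l_m$ are nonunits.
\end{proof}

We can now express a power of $\sigma$ by means of a rational function of small
degree.

\begin{thm}
There exist positive integers $d \le N^\theta$ and $s \le 2\sqrt N$, a constant
$c \in \Fp^*$ with $c^s=1$, and a quotient $\rho=H_1/H_2$ of coprime forms over
$\Fp$ of degree $O(N^\theta)$, with $\deg H_1-\deg H_2=2d$, such that

\textup{(a)} $\sigma^{sd}=\rho^s$ at every point;

\textup{(b)} $\sigma^d=\rho$ at $0.9N$ points or more;

\textup{(c)} $\sigma^d \in \{\rho,c\rho\}$ at all but $O(N^\theta)$ points.
\end{thm}

\begin{proof}
Take $l_i$ and $d$ from Lemma 5.3, and write $f^{(i)}=f_{l_i}$. We first find
homogeneous rational functions $\rho$, $\rho'$ over $\Fp$, possibly equal, with
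numerators and denominators of degree $O(N^\theta)$, satisfying the following
condition.

\smallskip
\noindent
$(*)$ \textit{Each of the equations $\sigma^d=\rho$ and $\sigma^d=\rho'$ holds at
$0.9N$ points or more, and at all but $O(N^\theta)$ points at least one of them
holds.}
\smallskip

First suppose that $f^{(i)}f^{(i+2)} \ne (f^{(i+1)})^2$ for some $i \le 8$. The
matrix
\[
\begin{pmatrix} f^{(i)} & f^{(i+1)} & f^{(i+2)}\\
f^{(i+1)} & f^{(i+2)} & f^{(i+3)}\end{pmatrix}
\]
has rank one at every point. Its three minors have degree $p+O(N^\theta)$ and are
divisible by $x^py-xy^p$. With suitable signs, the quotients $\Delta_0$,
$\Delta_1$, $\Delta_2$ annihilate the first row. They have degree $O(N^\theta)$,
$\Delta_2 \ne 0$, and
\[
\Delta_0+\Delta_1\sigma^d+\Delta_2\sigma^{2d}=0
\]
at every point. The discriminant $\Delta_1^2-4\Delta_0\Delta_2$ takes only square
values, so it is a square. Hence the quadratic has two rational functions $\rho$,
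$\rho'$ as its roots, and $\sigma^d$ equals one of them wherever
$\Delta_2 \ne 0$. If one root agrees with $\sigma^d$ at more than $1.05N$ points,
then it equals $f^{(1)}/f^{(0)}$, and we take both $\rho$ and $\rho'$ to be that
root. Otherwise each root agrees with $\sigma^d$ at more than $0.9N$ points. In
both cases $(*)$ holds.

Now suppose that $f^{(i)}f^{(i+2)}=(f^{(i+1)})^2$ for all $i \le 8$. Write
$\rho=f^{(1)}/f^{(0)}=H_1/H_2$ in lowest terms. Then $\sigma^d=\rho$ at every
point, and $f^{(10)}=f^{(0)}\rho^{10}$. To obtain $(*)$ with $\rho'=\rho$, it
suffices to show that $\deg H_2 \le 200|d|$.

Assume the contrary, so that $\deg H_1 \ge 0.99\deg H_2$. Let $m \ge 10$ be
maximal with $H_2^m \mid f^{(0)}$. Then $m\deg H_2 \le 1.01N$, and so
$|l_i-N/2| \le 0.011N$ for $0 \le i \le 2m$. We have $l_m \in \Gamma$, and
$f_{l_m}=f^{(0)}\rho^m$ is divisible by $H_1^m$ but not by $H_2$. Let $t \ge 1$
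be least such that $l_{m+t}$ is a unit. Then $t-1 \le (m+t)/100$, so $t \le m/9$.

If $l_{m+t}$ were in $\Gamma$, then $f_{l_{m+t}}H_2^t$ and $f_{l_m}H_1^t$ would
agree at every point. Their degree is less than $p$, so they would be equal, and
$H_2$ would divide $f_{l_m}$. Thus $N-l_{m+t} \in \Gamma$ by Theorem 4.2. The form
\[
\Phi=f_{l_m}\,f_{N-l_{m+t}}\,H_1^t
\]
has degree $p-1+t\deg H_2$, agrees with $H_2^t$ at every point, and is divisible
by $H_1^m$. Lemma 5.1 gives $(m-1)\deg H_1 \le 2t\deg H_2$, which contradicts
$t \le m/9$. This completes the proof of $(*)$.

If $d<0$, replace $d$, $\rho$, $\rho'$ by $-d$, $1/\rho$, $1/\rho'$. By
Lemma 5.2, among the first $d+1$ elements of $L$ exceeding $0.34N$ there are two,
$l$ and $l+sd$, with $1 \le s \le 2\sqrt N$. The equation
$f_{l+sd}=f_l\rho^s$ holds at $0.9N$ points or more. After denominators are
cleared, its degree is less than $0.8N$, so it is an identity. This proves (a).
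The same argument gives $f_{l+sd}=f_l\rho'^s$. Hence $\rho'=c\rho$ with $c^s=1$,
and (b) and (c) follow from $(*)$.
\end{proof}

\section{Determination of $\sigma$}

This section is devoted to the following result.

\begin{thm}
For sufficiently large $p$, we have $2 \in \Gamma$.
\end{thm}

We assume that $2 \notin \Gamma$, and we keep the notation of Theorem 5.4.

\begin{lem}
Every unit $l \equiv n \pmod d$ with $N-N^{0.9} \le l \le n$ lies in $\Gamma$.
\end{lem}

\begin{proof}
If not, then by Theorem 4.2, $\Gamma$ contains a unit $k=1+id \le N^{0.9}$. Put
$\rho_0=f_k/\rho^i$. Wherever $\sigma^d=\rho$, we have $\sigma=\rho_0$ and thus
$\rho_0^d=\rho$. The last equation has degree $O(N^{0.92})$ after denominators
are cleared, so it is an identity by Theorem 5.4(b). Then $f_k=\rho_0^k$, so
$\rho_0$ is a quadratic form and $(\sigma/\rho_0)^k=1$ at every point. Since
$\gcd(k,p-1) \le 2$, we get $\sigma^2=\rho_0^2$, i.e., $2 \in \Gamma$.
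\end{proof}

\begin{lem}
Up to a constant factor, $\rho$ is the $d$th power of an irreducible quadratic
form over $\Fp$.
\end{lem}

\begin{proof}
Choose units $l_-$, $l$, $l_+$, all congruent to $n$ modulo $sd$, within
$O(N^{0.52})$ of
\[
N-N^{0.8}-N^{0.7}, \qquad N-N^{0.8}, \qquad N-N^{0.8}+N^{0.7},
\]
respectively. Choose also a unit $l'=l-md$, where $m=O(N^{0.51})$ is a positive
multiple of $s$. All four lie in $\Gamma$ by Lemma 6.2. For any two of them,
$k<k'$, we have
\[
f_{k'}=f_k\,\rho^{(k'-k)/d}.
\]
Indeed, this holds at every point by Theorem 5.4(a), and it has degree less than
$p$ after denominators are cleared. Hence each root of $H_1H_2$ is a root of
$f_l$ and of $f_{l'}$ with multiplicity at least $N^{0.68}$. No such root is
defined over $\Fp$, so each has a conjugate of the same multiplicity.

For a form $B$ of degree $b$, put $B(\partial)=B(-\partial_y,\partial_x)$. For
$b \le k<p$, this operator sends $[z,w]^k$ to a nonzero constant times
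$B(w)[z,w]^{k-b}$. Since $\sigma^{-l}H_1^m=\sigma^{-l'}H_2^m$ at every point,
$H_1^m(\partial)S_l$ and $H_2^m(\partial)S_{l'}$ are proportional. By
Theorem 4.2,
\begin{equation}\label{eq:6.1}
H_1^m(\partial)f_l=c_1H_2^m(\partial)f_{l'}, \qquad c_1 \ne 0.
\end{equation}

Suppose that $B$ vanishes to order $\beta$ at $z_0$. Suppose also that $f$ has
degree less than $p$ and vanishes to order $\mu$ at $z_0$, where
$b \le \mu \le \deg f-b$. Then $B(\partial)f$ vanishes to order exactly
$\mu-b+\beta$ at $z_0$. To see this, move $z_0$ to $x=0$ by an element of
$\SL(\Bbbk)$. The term of lowest order is then a nonzero multiple of
$\partial_y^\beta\partial_x^{b-\beta}(x^\mu y^{\deg f-\mu})$.

The operators in \eqref{eq:6.1} have order $O(N^{0.52})$, so this rule applies at
each root $z_0$ of $H_1H_2$. Let $\beta_1$, $\beta_2$, $\mu$ be the orders of
$H_1$, $H_2$, $f_l$ at $z_0$. Then $f_{l'}$ has order $\mu-m(\beta_1-\beta_2)$,
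and \eqref{eq:6.1} yields
\[
\mu-m\deg H_1+m\beta_1=\mu-m(\beta_1-\beta_2)-m\deg H_2+m\beta_2 .
\]
Thus $\beta_1-\beta_2=d$. As $H_1$ and $H_2$ are coprime, $H_2$ is constant, and
$H_1$ has exactly two roots, each of multiplicity $d$.
\end{proof}

By Lemma 6.3, we may write $\rho=Q^d$ with $Q=\ell_1\ell_2$, where $\ell_1$,
$\ell_2$ are conjugate linear forms over $\mathbb{F}_{p^2}$ multiplied by a
common constant. Then $Q^{p-1}$ is constant on $\Fp^2\setminus\{0\}$, and
$\xi=\ell_2/\ell_1$ identifies the points with the $(p+1)$st roots of unity in
$\Bbbk$. Regard $\zeta:=\sigma/Q$ as a function of $\xi$, so that
$\zeta^{sd}=1$. Since $p+1=1$ in $\Bbbk$, we have the expansions
\[
\zeta^l=\sum_{\eta \bmod (p+1)}z_l(\eta)\xi^\eta, \qquad
z_l(\eta):=\sum_\xi\zeta^l\xi^{-\eta}.
\]
The coefficients $z_l(\eta)$ depend only on $l$ modulo $sd$. For $l \in \Gamma$,
they are supported on $|\eta| \le l$.

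Up to a constant factor, $[v,w]^2$ equals
\[
Q(v)Q(w)\big(\xi(v)/\xi(w)-2+\xi(w)/\xi(v)\big).
\]
Expanding $S_l$ by the binomial theorem, we see from Theorem 4.2 that for each
unit $l \in \Gamma$ there is a constant $c_l \ne 0$ with
\begin{equation}\label{eq:6.2}
(-1)^\eta\binom{2l}{l+\eta}z_{-l}(\eta)=c_l\,z_l(\eta), \qquad |\eta| \le l.
\end{equation}

\begin{lem}
We have $\zeta^n=\alpha\xi^k+\beta\xi^{-k}$ for some $k$ with $0 \le k \le n$ and
some $\alpha,\beta \in \Bbbk$.
\end{lem}

\begin{proof}
Let $I$ be the set of units $l=n-id$ in $[N-N^{0.8},\,n]$. By Lemma 6.2, each
$l \in I$ lies in $\Gamma$ and is congruent modulo $sd$ to an element of $\Gamma$
below $N-N^{0.8}$. So for $l \in I$, $z_l$ is supported on
$|\eta| \le N-N^{0.8}$. A Laurent polynomial in $\xi$ with this support is
determined by its values outside the exceptional set in Theorem 5.4(c). Outside
that set, $\zeta^{n-id}$ equals $\zeta^n$ on one fixed subset and
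$c^{-i}\zeta^n$ on the remaining points. By linearity,
\begin{equation}\label{eq:6.3}
z_{n-id}(\eta)=a_1(\eta)+a_2(\eta)c^{-i} \qquad (n-id \in I),
\end{equation}
with $a_1$ and $a_2$ independent of $i$.

Let $\eta$ and $\eta'$ lie in the support of $z_n$. Call $l \in I$ \emph{good} if
$z_l(\eta)z_l(\eta') \ne 0$, and let $o$ be the order of $c$. By \eqref{eq:6.3},
$l=n-id$ can fail to be good only for $i$ in at most two nonzero classes modulo
$o$. If $o \le 3N^\theta$, we use those $i$ that are divisible by $o$. Otherwise,
at least one of any three consecutive elements of $I$ is good. In either case,
the good $l$ run through $[N-N^{0.8},\,n]$ with gaps $O(N^{3\theta})$.

For good $l$, \eqref{eq:6.2} shows that
\[
B(l):=\binom{2l}{l+\eta}\Big/\binom{2l}{l+\eta'} \in \Fp^*
\]
depends only on $l$ modulo $sd$. Sort the pairs $(l-t,\,l)$ of consecutive good
numbers according to $t$ and to $l$ modulo $sd$. There are $\gg N^{0.77}$ pairs
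and $O(N^{0.54})$ classes, so some class contains more than $N^{0.2}>2t$ pairs.
On this class,
\[
\frac{B(l)}{B(l-t)}=\prod_{i=0}^{t-1}\frac{(l-i)^2-\eta'^2}{(l-i)^2-\eta^2}
\]
is constant. The numerator and denominator are monic polynomials in $l$ of degree
$2t$, so they coincide over $\Fp$. Comparing the coefficients of $l^{2t-2}$, we
get $\eta^2 \equiv \eta'^2 \pmod p$. Since $|\eta|,|\eta'|<N$, it follows that
$\eta'=\pm\eta$.
\end{proof}

\begin{proof}[Proof of Theorem 6.1]
Suppose first that $k>0$ in Lemma 6.4. Then
\[
f_n=Q^{n-k}(\alpha\ell_2^{2k}+\beta\ell_1^{2k}).
\]
The conjugate roots of $Q$ have the same multiplicity in $f_n$, so
$\alpha\beta \ne 0$. Thus $f_n$ has a simple root, and by \eqref{eq:3.4}, $g$ and
$h$ are not proportional. Hence $n-1 \in L \subseteq \Gamma$. The form
$Q^2f_{n-1}$ has degree $p-1$, and $\sigma^{n-1}=\sigma^{2n}$. By \eqref{eq:3.2},
\[
0=\sum_wQ^2\sigma^{2n}
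=Q^{p-1}\sum_\xi(\alpha\xi^k+\beta\xi^{-k})^2=2\alpha\beta\,Q^{p-1},
\]
which is absurd. So $k=0$, and $\sigma^{-1}=\sigma^n$ is a constant times $Q^n$.
As $Q^{2n+2}$ is constant, $\sigma^2$ is a constant times $Q^2$. This contradicts
the assumption that $2 \notin \Gamma$.
\end{proof}

\section{Proof of Theorems 1.1 and 1.2(b)}

For an irreducible quadratic form $Q$ over $\Fp$, define
\[
T_Q:=\{M \in \SL(\Fp): Q\circ M=Q\}, \quad
T_Q^\pm:=\{M \in \SL(\Fp): Q\circ M=\pm Q\}.
\]
The group $T_Q$ is cyclic of order $p+1$ and has index $2$ in $T_Q^\pm$. The
orbits of these two groups on $\Fp^2$ are the level sets of $Q$ and of $Q^2$,
respectively.

\begin{lem}
There is exactly one state for which $C(v)$ depends only on $Q(v)^2$. It has the
form $R(M)V$, up to a scalar.
\end{lem}

\begin{proof}
The operators $D(v)$ form a basis of all operators, and conjugation by $R(M)$
permutes them. So the commutant of a subgroup of $\SL(\Fp)$ has dimension equal to
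the number of its orbits on $\Fp^2$. For $T_Q$ this number is $p$, so $R$ is
multiplicity-free on $T_Q$, and hence on $T_Q^\pm$. Suppose that its restriction
to $T_Q^\pm$ has $m_1$ constituents of dimension $1$ and $m_2$ of dimension $2$.
Then $m_1+2m_2=p$ and $m_1+m_2=(p+1)/2$, so $m_1=1$.

The condition on $C$ says that the projection onto the state commutes with
$R(T_Q^\pm)$, so there is exactly one such state. For $Q=Q_a$ it is Katz's state,
by Theorem 2.1 and the identity $K(-y)=K(y)$. Finally, $\SL(\Fp)$ is transitive
on the irreducible quadratic forms taken up to scalars.
\end{proof}

The Wigner function of the state in \cite{ASSW} depends only on $(x^2+y^2)^2$. So
in prime dimension, Lemma 7.1 also shows that this state is equivalent to Katz's.

\begin{proof}[Proof of Theorem 1.1]
Let $u$ be a balanced state with a center. After a translation, $u$ is odd by
Theorem 3.2, and then $2 \in \Gamma$ by Theorem 6.1. If $p \equiv 1 \pmod 4$,
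then $N$ is even and so $N \in \Gamma$, contrary to \eqref{eq:4.4}.

Let $p \equiv 3 \pmod 4$. The quartic form $f_2$ takes only nonzero square values,
so $f_2=Q^2$ for an irreducible quadratic form $Q$ over $\Fp$. Thus $\sigma(v)$
is whichever of $\pm Q(v)$ is a square. By \eqref{eq:4.1},
$C(v)=\sum_j\psi(j)\pr_v(j)$ depends only on $Q(v)^2$. By Lemma 7.1, $u$ is
equivalent to Katz's state.

Conversely, each of the $p(p-1)/2$ forms $Q$ (up to scalars) gives an odd
balanced state, by Lemma 7.1 and Theorem 1.2(a). For this state $\pr_v$ depends
only on $Q(v)^2$, so $\sigma^2$ is proportional to $Q^2$ by \eqref{eq:4.1}. Hence
distinct forms give distinct states. Since the center is unique, the $p^2$
translations produce $p^3(p-1)/2$ states in all.
\end{proof}

\begin{proof}[Proof of Theorem 1.2(b)]
Let $\mathcal{T} \subset \SL(\mathbb{F}_{11})$ be a binary tetrahedral group, of
order $24$. The stabilizer in $\mathcal{T}$ of a line through $0$ embeds in
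$\mathbb{F}_{11}^*$, so it equals $\{\pm1\}$. Therefore $\mathcal{T}$ is
transitive on the $12$ lines.

The element $-1$ acts as a scalar on the $5$-dimensional space of odd functions.
The irreducible representations of $\mathcal{T}$ on which $-1$ acts nontrivially
have dimension $2$, and the others have dimension $1$ or $3$. Hence $\mathcal{T}$
has an odd eigenvector $u$. Then $\pr_{Mv}=\pr_v$ for all $M \in \mathcal{T}$, so
$u$ is balanced with center $0$, and its function $\sigma$ is
$\mathcal{T}$-invariant.

Suppose that $u$ is equivalent to Katz's state. Since $V$ is real and centers are
unique, $u$ is a multiple of some $R(M)V$. As in the preceding proof, $\sigma^2$
is then proportional to $Q^2$ for an irreducible quadratic form $Q$, so that
$\mathcal{T} \subseteq T_Q^\pm$. This is impossible, because $\mathcal{T}$ has no
cyclic subgroup of index at most $2$.
\end{proof}

\end{document}
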